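# Dark neutron stars from dark nucleosynthesis in a heavy dark sector

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dark neutron star formation in a heavy, sequestered copy of the MSSM whose lightest baryon is the dark neutron. The existing formation mechanism requires free dark protons to survive for about a Gyr. We show that the electromagnetic self-energy of the dark proton limits its lifetime to years at the TeV benchmark of that mechanism, and we replace it with one that needs no long-lived free proton. Dark nucleosynthesis binds some protons into stable nuclei, leaving a permanent dissipative gas. We derive two-sided bounds on its abundance. For nuclear physics rescaled from the visible sector, it makes up a fraction $f\simeq0.03\,(0.1\,T/T')(\mathrm{TeV}/m_{n'})^2$ of the dark matter, independently of the dark weak scale and the dark electron mass. We also bound its cooling time after a virial shock, allowing for unequal ion and electron temperatures. The channel works for colder dark sectors than the existing one, and for sub-TeV nucleons, whose neutron stars are at least ten times heavier. It relates the gas abundance to the stellar mass scale, and microlensing already constrains this relation.

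## I. INTRODUCTION

A dark sector that resembles the Standard Model may explain why the dark and baryonic densities are similar. If part of it can radiate, it may also form compact objects [1–3]. Litterer and Rosa [4] studied this possibility in a sequestered copy of the MSSM with a high supersymmetry breaking scale $M'_{\rm SUSY}\lesssim10^{14}$ GeV. Primes denote dark quantities. The dark nucleon mass in their model is

$$
m\equiv m_{n'}\simeq1\ {\rm TeV}\left(\frac{M'_{\rm SUSY}}{10^8\ {\rm GeV}}\right)^{0.6}, \tag{1}
$$

and $\alpha'\simeq0.01$. The dark photon is massless and the dark electron mass $m_{e'}$ is free. The light quarks satisfy $m_{u'}\gtrsim m_{d'}$, so the dark neutron is stable. Baryogenesis leaves equal numbers of dark protons and neutrons.

### A. Earlier work

In Ref. [4], dark stars form from free protons that escape recombination and survive until halos assemble. A percent-level ionized fraction then requires $m\gtrsim1$ TeV, and hence neutron star masses $\lesssim10^{-6}M_\odot$. At $m=1$ TeV it also requires $T'/T\gtrsim0.1$ and $m_{e'}$ near 10 MeV. Dark nuclei are neglected.

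It is known from lighter mirror sectors that an unstable proton can survive inside a nucleus. Refs. [5–7] discuss this mainly as something to avoid or limit when dark matter consists of neutrons. Asadi *et al.* [8] develop such atoms as twin dark matter and classify which of them are stable. Redi and Tesi [9] computed dark deuterium production for TeV-scale baryons and found a yield proportional to $m^{-2}$. We use both ideas.

### B. Dark nuclei as the dissipative component

We obtain the following results for the model of Ref. [4].

1. The free dark proton decays long before halos form, under the assumptions on the spectrum made in Ref. [4].
2. Stable nuclei supply a percent-level dissipative gas at the same nucleon mass and temperature. We bound the yield from both sides, including photodisintegration and further burning.
3. For light dark electrons this gas cools even after being shock heated at the virial density. Ref. [4] instead assumed shock-free contraction.
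4. There is a non-empty range of stellar masses whose only cold equilibrium is a neutron star.

As in Ref. [4], we do not calculate the fragment mass function or the evolution of individual stars. We therefore do not predict what fraction of the gas ends in neutron stars.

Section II treats the early universe, Sec. III the collapse and its remnants, and Sec. IV microlensing. The appendices prove the two main bounds. We set $\hbar=c=k_B=1$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV.

## II. COSMOLOGICAL EVOLUTION OF THE DARK SECTOR

### A. Lifetime of the free dark proton

To first order in isospin breaking, the nucleon mass splitting is

$$
\Delta\equiv m_{p'}-m_{n'}=c_\gamma\alpha' m+\Delta_q , \tag{2}
$$

where $\Delta_q\geq0$ for $m_{u'}\geq m_{d'}$. In the visible sector, lattice calculations give $1.00(16)$ MeV for the electromagnetic term and $2.52(29)$ MeV for the magnitude of the quark mass term [10]. Thus $c_\gamma\simeq0.146$. A dispersive evaluation gives the smaller value $c_\gamma\simeq0.085$ [11].

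The coefficient $c_\gamma$ is a dimensionless property of QCD with a finite chiral limit, so we use these values for light dark quarks. At $m=1$ TeV the lattice value gives $\Delta\geq1.46$ GeV. Ref. [4] notes the sign of the electromagnetic term, but its benchmark uses $\Delta\leq25$ MeV.

Neglecting the dark neutrino mass, the decay rate of Ref. [4] is

$$
\tau_{p'}^{-1}\simeq\frac{20\,I}{M'^{\,4}_{\rm SUSY}},\qquad
I=\int_{m_{e'}}^{\Delta}dE\,E\sqrt{E^2-m_{e'}^2}\,(\Delta-E)^2 . \tag{3}
$$

At fixed $\Delta$, the integral decreases with $m_{e'}$. It equals $\Delta^5/30$ at $m_{e'}=0$ and $\Delta^5/328$ at $m_{e'}=2\Delta/3$. Ref. [4] considers $1.5\leq\Delta/m_{e'}\leq2.5$. For every $\Delta/m_{e'}\geq1.5$, Eqs. (1)–(3) give

$$
\tau_{p'}\lesssim5\ {\rm yr}\left(\frac{M'_{\rm SUSY}}{10^8\ {\rm GeV}}\right)\left(\frac{0.146}{c_\gamma}\,\frac{0.01}{\alpha'}\right)^5 . \tag{4}
$$

The dispersive value of $c_\gamma$ lengthens this by a factor of 15. With either value, the benchmark falls short of a Gyr by at least seven orders of magnitude, and $\tau_{p'}<10^8$ yr throughout the range of $M'_{\rm SUSY}$.

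One could avoid Eq. (4) by taking $m_{d'}>m_{u'}$ and cancelling the two terms of Eq. (2) to about 2%. One could also raise $m_{e'}+m_{\nu'}$ close to or above $\Delta$. Both options change the assumptions of Ref. [4], and we need neither.

### B. Stable dark nuclei

To obtain numbers from measured nuclear physics, we choose a reference point for the free Yukawa couplings. Let $r=m/m_n$. We take $m_{u'}+m_{d'}$ and the strange quark and muon masses to be $r$ times their visible values.

Up to isospin breaking, dark nuclear physics is then visible nuclear physics in different units. Energies scale as $r$ and rate coefficients $\langle\sigma v\rangle$ as $r^{-2}$. Radiative captures carry an extra factor $\alpha'/\alpha$. The deuteron binding energy is $B_d=2.22\,r$ MeV, and

$$
\Delta\simeq\left(1.37+6.8\,\frac{m_{u'}-m_{d'}}{m_{u'}+m_{d'}}\right)r\ {\rm MeV}. \tag{5}
$$

The dineutron is unbound. Positron emission and electron capture by the deuteron are therefore both forbidden if

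$$
\Delta+m_{e'}<B_d . \tag{6}
$$

For light electrons this holds when $1\leq m_{u'}/m_{d'}\lesssim1.3$, which we assume unless stated otherwise. Tritium and helium-4 are more robust. Their thresholds, in place of $B_d$, are $8.5\,r$ and $19.8\,r$ MeV. Helium-3 decays to tritium and remains bound.

Nuclei form within a small fraction of a second, long before free protons decay. The decay products have energies below $\Delta<B_d$ and cannot break up the nuclei. The positrons annihilate, leaving one electron for each bound proton.

### C. Abundance of dark nuclei

We follow the reactions $np\leftrightarrow d\gamma$, $dd\to(3)+N$ and $d+(3)\to{}^4{\rm He}+N$. Here $(3)$ is either nucleus of mass number three and $N$ is a nucleon. Let $Y_k$ be the number of nuclei of mass number $k$ per dark baryon. The bound fraction is

$$
f=2Y_2+3Y_3+4Y_4 .
$$

The free neutron and proton abundances differ by at most $Y_3$, so their product is $(1-f)^2/4$ up to $O(Y_3^2)$. The network is

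$$
\begin{aligned}
\dot Y_2&=J-2R_2-R_3,\qquad \dot Y_3=R_2-R_3,\qquad \dot Y_4=R_3,\\
J&=\tfrac14\Gamma_c(1-f)^2-\Gamma_\gamma Y_2,\qquad R_2=\tfrac12n_b\lambda_{dd}Y_2^2 .
\end{aligned}\tag{7}
$$

Here $n_b$ is the dark baryon density, $\lambda$ and $\lambda_{dd}$ are the $np$ and $dd$ rate coefficients, and $\Gamma_c=n_b\lambda$. The rate $R_3\geq0$ of the last reaction will not be needed. Detailed balance gives the photodisintegration rate $\Gamma_\gamma=\Gamma_c/K$, with

$$
K=\frac34\,n_b\left(\frac{4\pi}{mT'}\right)^{3/2}e^{x},\qquad x=\frac{B_d}{T'} . \tag{8}
$$

Since $K\propto x^{-3/2}e^x$, it increases with time at the relevant temperatures.

We omit radiative captures on nuclei, which are an order of magnitude slower than $np$ capture. We also omit reactions between two nuclei heavier than deuterium, which are quadratic in small abundances.

Let $y(t)$ be the deuteron abundance without depletion or burning, and define two quadratures:

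$$
y(t)=\frac14\int_{t_0}^{t}dt_1\,\Gamma_c(t_1)\,e^{-\int_{t_1}^{t}\Gamma_\gamma\,dt_2},\qquad
\mathcal A=4y(\infty),\qquad
Q=\frac12\int_{t_0}^\infty dt\,n_b\lambda_{dd}\,y^2 . \tag{9}
$$

Appendix A proves that every solution of Eq. (7) starting without nuclei ends with

$$
\boxed{\ \max\left\{\frac{\mathcal A}{3(1+\mathcal A)},\ \frac{\mathcal A}{2(1+\mathcal A)}-2Q\right\}\leq f\leq\frac{\mathcal A}{2}+4Q\ } \tag{10}
$$

This holds for arbitrary temperature-dependent rates, and does not rely on the reference point.

To evaluate $\mathcal A$, we assume that reheating is complete before nuclei form. Write $\xi=T'/T$ at that epoch, and let $g_*$ count visible degrees of freedom. The observed dark matter density fixes $n_b=\zeta s/m$, where $s$ is the entropy density and $\zeta=0.437$ eV. With $H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$ and $dt=dx/(xH)$,

$$
\Gamma_c\,dt=\sqrt{\frac{\pi g_*}{45}}\,\frac{\zeta M_{\rm Pl}\lambda B_d}{\xi m}\,\frac{dx}{x^2},\qquad
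\Gamma_\gamma\,dt=D\,x^{-1/2}e^{-x}dx , \tag{11}
$$

where $D=\frac43\lambda\,(mB_d/4\pi)^{3/2}/H(x=1)$.

The survival probability in Eq. (9) rises from zero to one near the point $x_*$ defined by $Dx_*^{-1/2}e^{-x_*}=1$. There it has the form $\exp(-e^{x_*-x})$, a step with mean position $\bar x=x_*+0.58$. Hence

$$
\mathcal A\simeq\sqrt{\frac{\pi g_*}{45}}\,\frac{\zeta M_{\rm Pl}\bar\lambda B_d}{\xi m\bar x}, \tag{12}
$$

where $\bar\lambda$ is the average of $\lambda$ over $0<T'<B_d/\bar x$. For $\xi=1$ this has the form found in Ref. [9].

The visible capture rate [12] averages to $5.0\times10^{-20}\ {\rm cm^3/s}$ below 0.1 MeV. For $m=1$ TeV this gives $\bar\lambda=5.2\times10^{-9}\ {\rm GeV^{-2}}$. At $\xi=0.1$ we find $D\simeq2.4\times10^{10}$ and $\bar x\simeq23$, so nuclei form at $T\simeq1$ GeV. In general,

$$
\mathcal A\simeq0.063\left(\frac{0.1}{\xi}\right)\left(\frac{\rm TeV}{m}\right)^2\left(\frac{g_*}{70}\right)^{1/2}\left(\frac{23}{\bar x}\right). \tag{13}
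$$

To estimate $Q$, put $u=\bar x/x$. At leading order in $1/\bar x$ we have $n_b\,|dt|=(\mathcal A/\bar\lambda)\,|du|$. Since $\lambda$ decreases with temperature in this range, $y\leq\mathcal A(1-u)/4$.

The visible $dd$ rate is about $5\times10^{-17}\ {\rm cm^3/s}$ at 0.1 MeV and falls at least linearly at lower temperature [13]. The higher dark Coulomb barrier reduces it further. Therefore

$$
Q\lesssim\frac{\mathcal A^3}{32}\,\frac{\lambda_{dd}(u=1)}{\bar\lambda}\int_0^1u(1-u)^2\,du\simeq2\mathcal A^3 . \tag{14}
$$

For $\mathcal A\lesssim0.1$ the bounds in Eq. (10) are close together, $f\simeq\mathcal A/2$, and the gas is mostly deuterium. Table I gives three examples.

| $m$ (TeV) | $\xi$ | $g_*$ | $\bar x$ | $\mathcal A$ | $f$ | $M'_{\rm Ch}/M_\odot$ | $m_{e'}$ (keV) |
|---|---|---|---|---|---|---|---|
| 0.3 | 0.4 | 15 | 27.5 | 0.068 | 0.030–0.037 | $1.4\times10^{-5}$ | 100 |
| 1 | 0.1 | 70 | 22.9 | 0.063 | 0.028–0.034 | $1.3\times10^{-6}$ | 20 |
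| 3 | 0.03 | 82 | 19.4 | 0.030 | 0.014–0.016 | $1.4\times10^{-7}$ | 1.8 |

*TABLE I. The ranges of $f$ follow from Eqs. (10) and (14), and exclude uncertainties in the inputs to $\mathcal A$. The limiting dwarf mass $M'_{\rm Ch}$ is given by Eq. (21). The cooling bound (19) is below $H_0^{-1}$ for $m_{e'}$ up to the value in the last column.*

The residual ionization used in Ref. [4] is proportional to $\xi\,m\,m_{e'}$. The nuclear yield instead grows as the sector becomes colder or lighter, and it does not involve $m_{e'}$.

It also has a floor. Ref. [4] requires $g'_*(T'/T)^4\leq0.26$ at visible nucleosynthesis. If dark electrons are relativistic when dark nuclei form, entropy conservation turns this into $\xi\leq0.47\,(g_*/10.75)^{1/3}$. Thus $\sqrt{g_*}/\xi\geq7$. Since $\bar x\lesssim29$, in the small-yield regime we have

$$
f\gtrsim2\times10^{-3}\left(\frac{\rm TeV}{m}\right)^2 . \tag{15}
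$$

If Eq. (6) fails, the deuterons eventually decay. Heavier nuclei remain stable at least up to $m_{u'}/m_{d'}=2.2$, the reverse of the visible ratio. Appendix A shows that the surviving fraction is then between $3Q$ and $4Q$ at small yield, which is of order $\mathcal A^3$.

## III. DARK NEUTRON STAR FORMATION

### A. Cooling and fragmentation

The surviving gas consists of electrons and singly charged ions of mass $m_i=2m$. The shock-free collapse equations of Refs. [1,4] apply to it once it is ionized, with the proton mass replaced by $m_i$.

Infalling gas is, however, expected to shock near the virial radius [14,15]. This is a harder test, because the density there is low. The heat also goes mainly to the ions, which transfer it slowly to the electrons [15,16]. We can meet this test because $m_{e'}$ is no longer tied to the proton lifetime.

Take the post-shock gas to be ionized, with fixed density $n=n_e=n_i$. Its initial temperatures satisfy $T_i+T_e=2T_v$ and $T_e\leq T_i$, where $T_v$ is the virial temperature. Coulomb exchange [17] and radiation give

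$$
\dot T_i=-a\,\frac{T_i-T_e}{T_e^{3/2}},\qquad
\dot T_e=a\,\frac{T_i-T_e}{T_e^{3/2}}-L,\qquad L\geq b\,T_e^{1/2}, \tag{16}
$$

$$
a=\frac{8\sqrt{2\pi}}{3}\,\frac{\alpha'^2n\,m_{e'}^{1/2}\ln\Lambda}{m_i},\qquad
b=\frac{32}{9}\sqrt{\frac{2\pi}{3}}\,\frac{\alpha'^3n}{m_{e'}^{3/2}} . \tag{17}
$$

The coefficient $b$ describes bremsstrahlung with unit Gaunt factor [18], and $\ln\Lambda$ is the Coulomb logarithm. The total loss $L$ may include line, recombination and Compton cooling.

Appendix B proves that, while Eq. (16) applies, the time needed to lose any given fraction of the thermal energy obeys

$$
\boxed{\ t_{\rm cool}\leq\frac{\sqrt{T_v}}{b}\left[7+2.6\left(\frac{T_v}{T_c}\right)^{1/4}\right],\qquad
T_c\equiv\frac ab=\frac{3\sqrt3}{4}\,\frac{m_{e'}^2\ln\Lambda}{\alpha'm_i}\ } \tag{18}
$$

The bound is valid however far the two temperatures separate, and for any additional electron cooling.

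Consider a $10^6M_\odot$ halo at $1+z=20$, with mean overdensity 178. Its circular velocity is $v=5.2$ km/s, and

$$
T_v=\tfrac12mv^2\simeq150\ {\rm eV}\left(\frac{m}{\rm TeV}\right),\qquad
n\simeq2.7\times10^{-5}\ {\rm cm^{-3}}\left(\frac{f}{0.03}\right)\left(\frac{\rm TeV}{m}\right).
$$

With $\ln\Lambda\simeq25$, Eq. (18) becomes

$$
t_{\rm cool}\lesssim\frac{0.03}{f}\left[0.34\left(\frac{m}{\rm TeV}\right)^2\frac{m_{e'}}{\rm keV}+0.053\left(\frac{m}{\rm TeV}\,\frac{m_{e'}}{\rm keV}\right)^{3/2}\right]{\rm Gyr}. \tag{19}
$$

Table I lists electron masses for which this is below $H_0^{-1}$, the criterion of Ref. [4]. A stricter criterion is cooling within the Hubble time at formation, 0.29 Gyr. It is met for $m_{e'}\lesssim0.7$ keV at $m=1$ TeV, and for $m_{e'}\lesssim5$ keV at $m=0.3$ TeV.

We can check the ionization assumption. The atomic binding energy $E_I=\alpha'^2m_{e'}/2$ is well below $T_v$ in these examples. At $T_e=E_I$, the total atomic loss in collisional equilibrium is roughly ten times the bremsstrahlung loss [19]. This ratio is unchanged by rescaling $m_{e'}$ and $\alpha'$. By Eq. (16), these losses cannot push $T_e$ below $E_I$ until

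$$
T_i\lesssim E_I+\frac{10E_I^2}{T_c}\simeq E_I+0.1\,T_v . \tag{20}
$$

By then most of the heat has been radiated. Strong Compton cooling could cause earlier recombination, and we do not follow that regime.

Gas that has lost its pressure support sinks and can fragment. From this point we rely on the same heuristic as Refs. [1,2,4]: fragmentation continues down to the opacity limit [20]. This limit is of order $(T'/m)^{1/4}M_{\rm Pl}^3/m^2$ and lies below the masses considered next. It allows such stars to form, but does not fix their mass distribution.

### B. Masses and radii of the remnants

Stable nuclei also change the possible end states, since a light fragment can now remain a dark white dwarf. With at most one electron per two baryons, the limiting mass is [21]

$$
M'_{\rm Ch}=\frac{1.46\,M_\odot}{r^2}=1.3\times10^{-6}M_\odot\left(\frac{\rm TeV}{m}\right)^2 . \tag{21}
$$

The free neutron gas used in Ref. [4] supports at most $0.71\,M_\odot/r^2$ [21]. With that equation of state, every fragment too heavy to be a dwarf would become a black hole. Nuclear repulsion is therefore essential.

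At the reference point we can include it without choosing a nuclear model. The changes in $\Delta$, $m_{e'}$ and $\alpha'$ shift the energy by at most a few times $r$ MeV per baryon, less than 1% of the rest mass. Neglecting these shifts, the dark pressure and energy density are $r^4$ times their visible values. The Tolman–Oppenheimer–Volkoff equations are invariant under

$$
(P,\rho)\to r^4(P,\rho),\qquad (M,R)\to r^{-2}(M,R). \tag{22}
$$

The dark mass–radius curve is thus the visible one, rescaled. Ref. [3] studies the related case of mirror neutron stars with other quark masses.

A visible pulsar of mass $2.08\pm0.07\,M_\odot$ has been observed [22], and the rest mass of a stable neutron star exceeds its gravitational mass. Consequently, for a nonrotating star whose retained rest mass satisfies

$$
1.3\times10^{-6}\left(\frac{\rm TeV}{m}\right)^2<\frac{M}{M_\odot}<1.7\times10^{-6}\left(\frac{\rm TeV}{m}\right)^2 , \tag{23}
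$$

a neutron star equilibrium exists and a dwarf equilibrium does not. The upper end is conservative. A visible radius of 12 km corresponds to $R'\simeq1.1\ {\rm cm}\,({\rm TeV}/m)^2$.

For the first row of Table I these stars have masses above $10^{-5}M_\odot$, outside the range accessible in Ref. [4].

## IV. DETECTING DARK NEUTRON STARS

Both $f$ and $M'_{\rm Ch}$ scale as $m^{-2}$. Eliminating $m$ gives, for $f\ll1$,

$$
f\simeq0.024\left(\frac{0.1}{\xi}\right)\left(\frac{M'_{\rm Ch}}{10^{-6}M_\odot}\right)\left(\frac{g_*}{70}\right)^{1/2}\left(\frac{23}{\bar x}\right). \tag{24}
$$

The characteristic lens mass and the dark temperature therefore fix the amount of gas available to make lenses.

The OGLE survey of the Magellanic Clouds limits compact objects between $1.4\times10^{-8}$ and $0.013\,M_\odot$ to 1% of the dark matter [23]. Between $10^{-7}$ and $10^{-6}M_\odot$ the limit is 0.2% [23,24].

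Let $\eta_*$ be the fraction of dark gas that ends in objects of mass near $M'_{\rm Ch}$, and assume that these objects trace the Galactic halo. In the latter mass range,

$$
\eta_*\lesssim0.08\left(\frac{\xi}{0.1}\right)\left(\frac{10^{-6}M_\odot}{M'_{\rm Ch}}\right), \tag{25}
$$

up to the slowly varying factors in Eq. (24). Existing data thus probe dark star formation efficiencies of about ten percent. They also exclude the percent-level population considered in Ref. [4] as an explanation of the short OGLE bulge events.

We do not expect a useful radio signal in the region of Table I. Stellar cooling strongly constrains the kinetic mixing of such light dark electrons [25].

## V. DISCUSSION

In a heavy dark MSSM with $m_{u'}\gtrsim m_{d'}$ and light leptons, free dark protons decay too early to form stars. Dark nucleosynthesis provides another source of dissipative gas. At the benchmark $m=1$ TeV and $T'/T=0.1$ it binds about 3% of the dark matter permanently. Percent-level yields also occur for lighter nucleons and colder sectors, and for light electrons the gas cools after a virial shock.

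Equations (10) and (18) are proved for the stated kinetic equations. The numerical yields and remnant masses assume the reference quark masses of Sec. II B. For lighter quarks, including those of the numerical benchmark in Ref. [4], Eqs. (10) and (12) apply with the appropriate $B_d$ and $\lambda$. Chiral extrapolations favour a more deeply bound deuteron there [26], although this is not settled [27].

The main open step is to compute $\eta_*$ and the share of stars in the range (23). This requires angular momentum transport, fragmentation, stellar lifetimes and mass loss. The warmest examples should also be compared in detail with limits on dark acoustic oscillations [28].

## Appendix A: Bounds on the nuclear abundance

We assume Eq. (7), with nonnegative rates, $\dot K\geq0$ and $Y_k(t_0)=0$. The abundances stay nonnegative, since $R_3$ vanishes when $Y_2$ or $Y_3$ does. Also

$$
\dot f=2J-R_2-R_3 ,
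$$

which is nonpositive at $f=1$. Hence $0\leq f\leq1$.

*Upper bound.* We have $\dot Y_2\leq\Gamma_c/4-\Gamma_\gamma Y_2$, and $y$ solves the corresponding equality. Thus $Y_2\leq y$. The number of heavier nuclei, $N_h=Y_3+Y_4$, obeys $\dot N_h=R_2$, so $N_h\leq Q$. At late times,

$$
f\leq2Y_2+4N_h\leq\mathcal A/2+4Q .
$$

*The net capture rate is nonnegative.* Write $J=\Gamma_\gamma\Phi$, with $\Phi=K(1-f)^2/4-Y_2$. Then

$$
\begin{aligned}
\dot\Phi&=\tfrac14\dot K(1-f)^2-\tfrac12K(1-f)(2J-R_2-R_3)-J+2R_2+R_3\\
&\geq-\left[1+K(1-f)\right]\Gamma_\gamma\Phi .
\end{aligned}
$$

Since $\Phi(t_0)>0$, it follows that $\Phi\geq0$ and $J\geq0$ at all times.

*Lower bounds.* Define $Z=Y_2+2Y_3+3Y_4$. Equation (7) gives $\dot Z=J$, so $Z$ is nondecreasing. Set $w=2Z(\infty)$. Then $f(t)\leq2Z(t)\leq w$, and so $(1-f)^2\geq1-2w$. Using $Y_2\leq Z$,

$$
\dot Z\geq\tfrac14(1-2w)\Gamma_c-\Gamma_\gamma Z ,
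$$

which integrates to

$$
Z(t)\geq(1-2w)\,y(t). \tag{A1}
$$

At late times this reads $w/2\geq(1-2w)\mathcal A/4$, or

$$
w\geq\frac{\mathcal A}{2(1+\mathcal A)} .
$$

The definitions give $f\geq4Z/3$ and $f=2Z-Y_3-2Y_4\geq2Z-2Q$. These are the two lower bounds in Eq. (10).

*Heavier nuclei.* Equation (A1) and $Y_2\geq Z-3N_h$ imply

$$
(1-2w)\,y-3Q\leq Y_2\leq y .
$$

Let $n_b\to0$ with the other inputs fixed. Then $y$ and $w$ are $O(\mathcal A)$, while $Q=O(\mathcal A^3)$. Inserting these inequalities into $\dot N_h=R_2$ gives $N_h(\infty)/Q\to1$. The mass fraction in heavier nuclei lies between $3N_h$ and $4N_h$.

## Appendix B: Bound on the cooling time

Let $\delta=T_i-T_e$. At $\delta=0$, Eq. (16) gives $\dot\delta=L\geq0$, so $\delta$ stays nonnegative. Define

$$
U=2T_i+T_e=2\delta+3T_e,\qquad G=a\,\delta\,T_e^{-3/2}+b\,T_e^{1/2}.
$$

Then $\dot U\leq-G$. The quantity $U$ bounds $T_i+T_e$ from above, and initially $U\leq4T_v$.

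Put $\sigma=T_e^{1/2}$. The definition of $G$ gives $\sigma\leq G/b$ and $a\delta=(G-b\sigma)\sigma^3$. The last expression is largest at $\sigma=3G/(4b)$, so $\delta\leq27G^4/(256ab^3)$. Therefore

$$
U\leq\phi(G)\equiv\frac{3G^2}{b^2}+\frac{27G^4}{128ab^3}.
$$

The function $\phi$ is increasing, so $\dot U\leq-\phi^{-1}(U)$. The time to reach any positive value of $U$ is then at most

$$
\int_0^{4T_v}\frac{dU}{\phi^{-1}(U)}=\int_0^{G_0}\frac{d\phi}{dG}\,\frac{dG}{G}=\frac{6G_0}{b^2}+\frac{9G_0^3}{32ab^3},
$$

where $\phi(G_0)=4T_v$. Each term of $\phi(G_0)$ is at most $4T_v$, so

$$
G_0\leq b\left(\frac{4T_v}{3}\right)^{1/2},\qquad G_0\leq\left(\frac{512\,ab^3T_v}{27}\right)^{1/4}.
$$

Using the first inequality in the linear term and the second in the cubic term gives

$$
t_{\rm cool}\leq6.93\,\frac{T_v^{1/2}}{b}+2.56\,\frac{T_v^{3/4}}{(ab^3)^{1/4}} ,
$$

which implies Eq. (18).
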